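\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathbb H^d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sL}{\mathscr L}
\newcommand{\sK}{\mathscr K}
\newcommand{\1}{\mathbf 1}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}

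\begin{document}
\title{Which functionals of Poisson flats in hyperbolic space\\ satisfy a central limit theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An invariant Poisson process of $k$-flats in $d$-dimensional hyperbolic space is considered, together with an arbitrary locally square-integrable random measure constructed from it in an isometry equivariant way. It is shown that for $2k\le d+1$ the mass of a growing ball is always asymptotically Gaussian, unless the measure is deterministic. No stabilization, mixing, variance or higher moment condition is needed. This covers all such functionals of Poisson point processes in every dimension, and of Poisson hyperplane tessellations in dimensions two and three. For $2k>d+1$ the rescaled mass of every such measure converges in $L^2$, and in the absence of marks the limit is an explicit multiple of one and the same non-Gaussian random variable. The proofs combine a Hardy identity for martingale integrands with the wave equation satisfied by integrals over balls.
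\\[0.5em]
{\bf Keywords}. Central limit theorem, Hardy inequality, hyperbolic stochastic geometry, martingale representation, Poisson factor, Poisson hyperplane process, spherical function.\\
{\bf MSC}. Primary: 60D05, 60F05. Secondary: 43A90, 60G55, 60G57.
\end{abstract}

\tableofcontents

\section{Introduction}

Many central limit theorems in stochastic geometry concern the sum, over a large window, of scores determined by a Poisson process. They typically require that a score is essentially determined by the nearby part of the process and that it has more than two moments, see \cite{PY,TY}. In Euclidean space some restriction on the dependence is unavoidable, since non-linear functions of long-range dependent fields can have non-Gaussian fluctuations \cite{DM}. For Poisson point processes in hyperbolic space $\Hd$, central limit theorems have been obtained for Boolean models \cite{HLS}, for the nearest neighbour embracing graph \cite{STT} and, most generally, for scores satisfying a quantitative localization condition and a fifth moment bound \cite{TY}.

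Poisson hyperplanes in $\Hd$ show a different behaviour. Herold, Hug and Th\"ale \cite{HHT} proved that the volumes of the skeletons in a growing ball are asymptotically Gaussian for $d\le3$, and that this fails for the total surface area if $d\ge4$ and for all skeletons if $d\ge7$. The non-Gaussian limit of the surface area was identified in \cite{KRT}. For $k$-flats the threshold was located at $2k=d+1$ in \cite{BHT}, and B\"uhler and Hug \cite{BH} determined the limit for intersection processes of all orders. The functionals in these four papers are U-statistics with explicit kernels. This leaves open whether the threshold is a property of these particular functionals or of the Poisson process itself. It also leaves out quantities such as the number of cells of a given type or the volume covered by unbounded cells.

We show that the threshold is a property of the process. If $2k\le d+1$, then \emph{every} non-deterministic equivariant functional with a finite second moment satisfies a central limit theorem in growing balls. If $2k>d+1$, then the fluctuations of order $e^{(k-1)r}$ of every such functional are given by the non-Gaussian variable of \cite{KRT,BHT}, with an explicit coefficient. The first statement contains the case $k=0$. It therefore applies to arbitrary square-integrable functionals of Poisson point processes, including those of percolation models at their critical parameters.

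Since nothing is assumed about the range of dependence, the proof has to draw on the geometry alone. We write the functional as a stochastic integral and regard the integrand as a function of the centre of the ball. A Hardy identity shows that the Laplacian, acting on centred functionals, has spectrum at least $(d-1)^2/4$ exactly when $2k\le d+1$. If the variance is of the order of the volume, the integrand is a wave travelling with the boundary of the ball, and an ergodic theorem for spheres makes its quadratic variation deterministic. Otherwise the fluctuations come from the bottom of the spectrum. There the integrand almost attains equality in Hardy's inequality, and we deduce that a truncated quadratic variation is an almost superharmonic stationary field. Such a field is almost constant, and a martingale central limit theorem applies again.

Several of the ingredients have a history. Spectral measures of invariant random measures on $\Hd$ were developed by Bj\"orklund and Byl\'ehn \cite{BB}, who also proved that the ratio of variance and volume has a positive upper limit. Upper bounds for averages over balls by spectral methods go back to \cite{Nevo}. Our Hardy identity is a version of McKean's argument \cite{McK}, and the condition $2k\le d+1$ agrees with the temperedness criterion of \cite{BK}. The wave profile is a radiation field in the sense of \cite{LaxP}, and approximation in the norm given by the asymptotic variance is familiar from \cite{KV}. Proposition \ref{prop:edge} is related in spirit to the theorem of Backhausz and Szegedy \cite{BS} that almost eigenvectors of random regular graphs are Gaussian, which they prove by an entropy argument.

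Section \ref{sec:results} contains the results and Section \ref{sec:background} the background material. Variances are treated in Section \ref{sec:I}, the central limit theorem in Section \ref{sec:II} and the non-central limit theorem in Section \ref{sec:III}.

\section{Main results}\label{sec:results}

\subsection{Invariant functionals}

Let $d\ge2$ and $k\in\{0,\ldots,d-1\}$. We write $d_h$ for the metric of $\Hd$, $\cH^k$ for the Hausdorff measures, $\vol=\cH^d$, and $B(z,r)$ for closed balls. We fix $p\in\Hd$ and put $B_r=B(p,r)$. Let $A_h(d,k)$ be the space of $k$-flats, that is, of $k$-dimensional totally geodesic subspaces, and let $\mu_k$ be its invariant measure, normalized as in \eqref{eq:mu} below. Let $t>0$ and let $(\M,\Q)$ be a standard Borel probability space of marks, which may consist of one point. Throughout, $\eta$ is a Poisson process on $\X=A_h(d,k)\times\M$ with intensity measure $\Lambda=t\mu_k\otimes\Q$. Isometries act on the flats and leave the marks unchanged.

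An \emph{invariant functional} is a signed Radon measure $M=M(\eta)$ on $\Hd$, depending measurably on $\eta$, such that
\[
M(g\eta)=gM(\eta)\ \text{ almost surely for each isometry }g,\qquad \E\,|M|(B_1)^2<\infty .
\]
It is \emph{non-deterministic} if it is not almost surely equal to a fixed measure. We study
\[
F_r:=M(B_r)-\E M(B_r)\qquad\text{as }r\to\infty .
\]

\subsection{Second-order quantities}

\begin{theorem}[Variance]\label{thm:var}
Let $2k\le d+1$ and let $M$ be a non-deterministic invariant functional. Then the limit
\[
\sigma_M^2:=\lim_{r\to\infty}\frac{\Var M(B_r)}{\vol(B_r)}
\]
exists in $(0,\infty]$, and $\Var M(B_r)=o(r^2\vol(B_r))$.
\end{theorem}

Both cases occur for the surface area of Poisson hyperplanes, where $\sigma_M<\infty$ if $d=2$ and $\sigma_M=\infty$ if $d=3$, see \cite{HHT}.

\subsection{Limit theorems}

The following theorem is our main result. Here and below $N$ is a standard Gaussian random variable.

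\begin{theorem}[CLT for all functionals]\label{thm:clt}
Let $2k\le d+1$, let $M$ be a non-deterministic invariant functional and put $b_r:=\sqrt{\pi/2}\;\E|F_r|$. Then, as $r\to\infty$,
\[
\frac{M(B_r)-\E M(B_r)}{b_r}\longrightarrow N
\]
in the Wasserstein and in the Kolmogorov distance. Moreover, $b_r^2/\vol(B_r)\to\sigma_M^2$. In particular, if $\sigma_M<\infty$, then $b_r$ can be replaced by $\sqrt{\Var M(B_r)}$.
\end{theorem}

\begin{remark}
Normalization by the first absolute moment is known from mixing sequences \cite{DDP}. It cannot be replaced by the standard deviation in general, see Section \ref{sec:example}.
\end{remark}

\begin{remark}
Theorem \ref{thm:clt} applies to each of the following quantities whenever it is not deterministic.
\begin{itemize}
\item[(i)] For Poisson points in any dimension: the volume of the unbounded components of a Boolean model of balls, at any intensity and for any radius distribution; the sum over the points of the reciprocal cluster size in a random geometric graph; the number of leaves of the minimal spanning forest; the volume of the unbounded clusters in Voronoi percolation.
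\item[(ii)] For Poisson hyperplanes in dimensions two and three: the number of bounded cells with any prescribed isometry invariant property, counted at the centres of their smallest enclosing balls; the volume of the union of the unbounded cells (see \cite{BGR} for their existence).
\end{itemize}
In each case $|M|(B_1)$ is bounded by a polynomial in the number of flats meeting $B_1$, and nothing else has to be checked.
\end{remark}

\begin{remark}
Invariant functionals form a vector space. Suppose that $2k\le d+1$, that $M_1,\ldots,M_n$ have finite asymptotic variances, and that no non-trivial linear combination of them is deterministic. Then Theorems \ref{thm:var} and \ref{thm:clt} give a multivariate central limit theorem with a positive definite covariance matrix. This explains the matrices of full rank found in \cite{HHT,BH}.
\end{remark}

Now let $2k>d+1$. For $\gamma\in L^2(\Q)$ the compensated sum
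\[
Z_\gamma:=\int_{\X}\gamma(m)\cosh^{1-k}(d_h(p,E))\,(\eta-\Lambda)(d(E,m))
\]
exists in $L^2$. It is infinitely divisible without Gaussian component, so it is non-Gaussian unless $\gamma=0$. We write $D_xF=F(\eta+\delta_x)-F(\eta)$ and $\omega_j=2\pi^{j/2}/\Gamma(j/2)$.

\begin{theorem}[Non-central limit theorem for all functionals]\label{thm:nonclt}
Let $2k>d+1$, let $M$ be an invariant functional and put
\[
\gamma_M(m):=\frac{\int\E[D_{(E,m)}M(B_1)]\,\cosh^{1-k}(d_h(p,E))\,\mu_k(dE)}{\int\cH^k(E\cap B_1)\,\cosh^{1-k}(d_h(p,E))\,\mu_k(dE)} .
\]
Then $\gamma_M\in L^2(\Q)$ and, as $r\to\infty$,
\[
\frac{M(B_r)-\E M(B_r)}{e^{(k-1)r}}\longrightarrow\frac{\omega_k}{(k-1)2^{k-1}}\,Z_{\gamma_M}\qquad\text{in }L^2 .
\]
\end{theorem}

Without marks $\gamma_M$ is a number and $Z_{\gamma_M}=\gamma_MZ_1$. If $M(B_1)$ is monotone under the addition of flats and not constant, then $\gamma_M\ne0$, and no normalization leads to a Gaussian limit. An example is the total $k$-volume of the flats. Hence \emph{the central limit theorem holds for all non-deterministic invariant functionals if and only if $2k\le d+1$.} For hyperplanes this means $d\le3$.

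\begin{remark}
The results concern balls and come without rates of convergence. If $2k>d+1$ and $\gamma_M=0$, then Theorem \ref{thm:nonclt} only says that $F_r=o(e^{(k-1)r})$ in $L^2$. The fluctuations of lower order are not determined here.
\end{remark}

\section{Background material and preparations}\label{sec:background}

We write $\|\cdot\|$ for the $L^2$-norm of the space at hand. Constants $c,C$ and those implied by $\lesssim$ and $\asymp$ never depend on the variables $r$, $s$ and $\lambda$.

\subsection{Hyperbolic geometry}

Let $G$ be the isometry group of $\Hd$, let $K$ be the stabilizer of $p$, and put $\rho=(d-1)/2$. Then $2k\le d+1$ means that $k-1\le\rho$. With $s=s(E)=d_h(p,E)$ we have
\begin{equation}\label{eq:mu}
\int h(s)\,d\mu_k=\omega_{d-k}\int_0^\infty h(s)\cosh^ks\,\sinh^{d-k-1}s\,ds ,
\end{equation}
see \cite{HHT}. A function $h$ of the distance $s$ to a fixed $k$-flat has the Laplacian $h''+(k\tanh s+(d-k-1)\coth s)h'$. The smooth vector field $\xi=\nabla\log\cosh s$ therefore satisfies
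\begin{equation}\label{eq:xi}
|\xi|^2=1-\cosh^{-2}s,\qquad \dv\xi=2\rho-(k-1)\cosh^{-2}s ,
\end{equation}
and $\Delta\cosh^{1-k}s=-(k-1)(d-k)\cosh^{1-k}s$.

A random variable is \emph{$(z,R)$-local} if it depends only on the points of $\eta$ whose flats meet $B(z,R)$. Bounded local variables are dense in $L^2(\PP)$.

\begin{lemma}\label{lem:cov}
If $W$ is $(z,R)$-local, $W'$ is $(z',R)$-local and both are bounded by $1$ in absolute value, then $|\Cov(W,W')|\le C_R\,e^{-(d-k)d_h(z,z')}$.
\end{lemma}

\begin{proof}
Deleting the flats that meet both balls makes $W$ and $W'$ independent. So it suffices to bound the $\mu_k$-measure of these flats when $d_h(z,z')$ is large. For $k=0$ it is zero. For $k\ge1$ we use that $\cH^k|_E(dx)\,\mu_k(dE)$ is, by invariance, the joint distribution of a $\vol$-distributed point $x$ and a uniform flat through $x$. Polar coordinates around $x$ give
\[
\int\cH^k(E\cap B)\,\cH^k(E\cap B')\,\mu_k(dE)=\frac{\omega_k}{\omega_d}\int_B\int_{B'}\sinh^{k-d}d_h(x,y)\,dy\,dx .
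\]
Now take $B=B(z,R+1)$ and $B'=B(z',R+1)$.
\end{proof}

\subsection{Martingale representation}

Replacing $\M$ by $\M\times[0,1]$, we assume that each point $x\in\X$ carries a uniform birth time $\tau(x)$. Let $(\mathcal F_\tau)$ be the resulting filtration on the configuration space $(\Omega,\PP)$, and put $\nu=\Lambda\otimes\PP$. For a function $T$ on $\X\times\Omega$ we denote by $\Lambda(T)$ the random variable $\int T(x,\cdot)\,\Lambda(dx)$.

For predictable $u\in L^2(\nu)$ let $I(u)$ be the It\^o integral with respect to $\eta-\Lambda$, so that $\|I(u)\|=\|u\|$. By \cite{LP}, every centred $F\in L^2(\PP)$ equals $I(u)$ for a unique predictable $u\in L^2(\nu)$, namely
\[
u(x)=\E[D_xF\mid\mathcal F_{\tau(x)-}] .
\]
We call $u$ the \emph{integrand} of $F$. The map $F\mapsto u$ is a linear isometry that commutes with $G$.

We need the following standard martingale central limit theorem, cf.\ \cite[Chapter VIII]{JS}.

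\begin{lemma}\label{lem:mclt}
Let $u_n\in L^2(\nu)$ be predictable. Suppose that for every $\eps\in(0,1]$ we have $\Lambda(|u_n|\1\{|u_n|>\eps\})\to0$ and $\Lambda(u_n^2\1\{|u_n|\le\eps\})\to\sigma^2$ in probability. Then $I(u_n)\to\sigma N$ in distribution.
\end{lemma}

\begin{proof}
Choose $\eps_n\to0$ and $\delta_n\to0$ so slowly that the second assumption holds with $\eps=\eps_n$ and the first integral, with $\eps=\eps_n$, is below $\delta_n$ with probability tending to one. Stop $u_n$ when, as time increases, the first integral reaches $\delta_n$ or the second reaches $\sigma^2+1$. This changes $I(u_n)$ with vanishing probability. After stopping, the part with $|u_n|>\eps_n$ has $L^1$-norm at most $2\delta_n$. For the remaining part $v_n$ and $\theta\in\R$, the variable $\exp(i\theta I(v_n)-\Lambda(e^{i\theta v_n}-1-i\theta v_n))$ is the terminal value of a bounded martingale with mean one. Since $\Lambda(e^{i\theta v_n}-1-i\theta v_n)\to-\theta^2\sigma^2/2$ boundedly in probability, the claim follows.
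\end{proof}

\subsection{Spherical spectral theory}

On functions on $\Omega$ and on $\X\times\Omega$ the group $G$ acts by $\pi(g)T=T\circ g^{-1}$. For $K$-invariant $T$ we put $T^z=\pi(g)T$, where $gp=z$. Let $X_1,\ldots,X_d$ be the generators of the translations along $d$ orthogonal geodesics through $p$, and write $\nabla T=(X_iT)_i$ and $\dv J=\sum_iX_iJ_i$. Thus $\nabla T$ is the gradient of $z\mapsto T^z$ at $p$, and \eqref{eq:xi} holds with this notation as well. The $X_i$ generate measure preserving flows. Hence the chain and product rules hold along orbits, $X_i$ commutes with $T\mapsto\Lambda(T)$, and $X_iT$ has integral zero if $T$ and $X_iT$ are integrable.

Let $\sL$ be the space of centred $K$-invariant elements of $L^2(\PP)$. The operator $A=-\sum_iX_i^2-\rho^2$ is self-adjoint on $\sL$, with quadratic form
\[
\cE(F)=\|\nabla F\|^2-\rho^2\|F\|^2 .
\]
We write its spectral variable as $\lambda^2$, with $\lambda\in[0,\infty)\cup i(0,\rho]$. For a function $h$ of $\lambda$, the corresponding operator is denoted by $h(A)$. An element of $\sL$ is \emph{band-limited} if its spectral measure has compact support.

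The spherical function $\varphi_\lambda(r)$ is the mean of $(\cosh r-\langle n,n_0\rangle\sinh r)^{i\lambda-\rho}$ over the unit vectors $n\in\R^d$. It is the radial solution of $\Delta\varphi=-(\rho^2+\lambda^2)\varphi$ with $\varphi(0)=1$. For $\lambda,r>0$ we have $|\varphi_\lambda(r)|<\varphi_0(r)<1$, and $\varphi_0(r)\to0$ as $r\to\infty$. The mean of $z\mapsto F^z$ over $\partial B_r$ is the operator $\varphi_\lambda(r)$ applied to $F$, see \cite[Chapter IV]{Hel} and \cite{BB}. In particular,
\begin{equation}\label{eq:ball}
\int_{B_r}F^z\,dz=\beta_r(A)F,\qquad\text{where}\quad \beta_r(\lambda)=\omega_d\int_0^r\varphi_\lambda(a)\sinh^{2\rho}a\,da .
\end{equation}

\section{Proofs I -- Spectral representation and variances}\label{sec:I}

\subsection{A Hardy identity}

\begin{lemma}\label{lem:hardy}
Let $F\in\sL$ with $\nabla F\in L^2$, and let $u$ be its integrand. Then, for all $a\in\R$,
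\begin{equation}\label{eq:hardy}
\|\nabla u+au\xi\|^2=\|\nabla F\|^2-a(2\rho-a)\|F\|^2+a(k-1-a)\|u/\cosh s\|^2 .
\end{equation}
In particular, if $2k\le d+1$, then $w:=\nabla u+\rho u\xi$ satisfies $\|w\|^2\le\cE(F)$.
\end{lemma}

\begin{proof}
We have $\|u\|=\|F\|$ and $\|\nabla u\|=\|\nabla F\|$. Expand the square, use $\int2u\nabla u\cdot\xi\,d\nu=-\int u^2\dv\xi\,d\nu$ and insert \eqref{eq:xi}. For the last claim take $a=\rho$.
\end{proof}

For $2k\le d+1$ it follows that $A\ge0$. Equivalently, every $K$-invariant $S\in L^2(\PP)$ with $\nabla S\in L^2$ satisfies
\begin{equation}\label{eq:poincare}
\rho^2\Var S\le\|\nabla S\|^2 .
\end{equation}

\subsection{Profiles}\label{sec:profiles}

Fix a $k$-flat $E_0$ through $p$ and a unit speed geodesic $(z_s)$ that is orthogonal to $E_0$ at $z_0=p$. Let $a_s$ be the translation along this geodesic with $a_sp=z_s$. Put $\sK=L^2(\Q\otimes\PP)$. Expectations of functions on $\M\times\Omega$ include the integration over the mark.

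For a $K$-invariant function $T$ on $\X\times\Omega$ let $T[z]$ be the function $(m,\omega)\mapsto T^z(E_0,m,\omega)$. If $gE_0=E_0$, then $T[gz]=\pi(g)T[z]$. The operators
\[
\cS_sW=\int_K\pi(\kappa a_s^{-1})\Big(\int W\,d\Q\Big)\,d\kappa
\]
map functions on $\M\times\Omega$ to $K$-invariant functions on $\Omega$. They preserve expectations and are contractions in $L^1$ and $L^2$. Let $\varpi(s)=t\omega_{d-k}\tanh^{d-k-1}s$ for $s>0$, let $\varpi(s)=0$ otherwise, and put $\varpi_\infty=t\omega_{d-k}$. Writing flats as $\kappa a_s^{-1}E_0$, we obtain from \eqref{eq:mu} that
\begin{equation}\label{eq:polar}
\Lambda(T)=\int\varpi(s)\,\cS_s\big(\cosh^{2\rho}(s)\,T[z_s]\big)\,ds .
\end{equation}
The \emph{profile} of $F=I(u)\in\sL$ is the $\sK$-valued function $\Psi_F(s)=\cosh^\rho(s)\,u[z_s]$, $s>0$, extended by zero to $s\le0$. By \eqref{eq:polar},
\begin{equation}\label{eq:iso}
\|F\|^2=\int\varpi(s)\|\Psi_F(s)\|^2\,ds .
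\end{equation}

For $s\ge1$ and $\theta\in\R$ we define an isometry $g_{s,\theta}$ that maps $E_0$ to itself. If $k\ge1$, it is the translation by $\theta/\cosh s$ along a fixed line of $E_0$ through $p$. If $k=0$, it is the rotation about $p$ by the angle $\theta/\sinh s$ in a fixed plane containing $(z_s)$. The curve $\theta\mapsto g_{s,\theta}z_s$ has unit speed. As $s\to\infty$, we have $g_{s,\theta}\to\mathrm{id}$ and $d_h(z_s,g_{s,\theta}z_s)\to2\arsinh(|\theta|/2)$.

\begin{lemma}\label{lem:slow}
Let $2k\le d+1$ and let $F\in\sL$ be band-limited. There is a function $\varrho\ge0$ with $\int\varpi\varrho^2\,ds\le\cE(F)$ such that
\[
\|\Psi_F'(s)\|\le\varrho(s)\quad(s>0),\qquad\|\pi(g_{s,\theta})\Psi_F(s)-\Psi_F(s)\|\le|\theta|\,\varrho(s)\quad(s\ge1).
\]
Moreover, $0$ is not an eigenvalue of $A$.
\end{lemma}

\begin{proof}
A band-limited $F$ is the convolution of another element of $\sL$ with a smooth radial function of compact support. Hence $z\mapsto\cosh^\rho(d_h(z,E_0))\,u[z]$ is a smooth $\sK$-valued function. At distance $s$ from $E_0$ its gradient has norm $\varrho(s):=\cosh^\rho(s)\,\||w|[z_s]\|$. By \eqref{eq:polar} and Lemma \ref{lem:hardy}, $\int\varpi\varrho^2\,ds=\|w\|^2\le\cE(F)$. Following the curves $s\mapsto z_s$ and $\theta\mapsto g_{s,\theta}z_s$ gives the two bounds. If $AF=0$, then $\Psi_F$ is constant on $(0,\infty)$, and \eqref{eq:iso} forces $F=0$.
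\end{proof}

The next lemma is an ergodic theorem for spheres.

\begin{lemma}\label{lem:erg}
Let $2k\le d+1$. For $W\in\sK$, $s\ge1$ and $\ell>0$,
\[
\|\cS_sW-\E W\|\le\frac1\ell\int_0^\ell\|\pi(g_{s,\theta})W-W\|\,d\theta+\mathfrak e(s,\ell)\|W\|,
\]
where $\mathfrak e$ does not depend on $W$ and $\lim_{\ell\to\infty}\lim_{s\to\infty}\mathfrak e(s,\ell)=0$. In particular, $\cS_sW\to\E W$ in $L^1$ as $s\to\infty$, for every integrable $W$.
\end{lemma}

\begin{proof}
The variable $\cS_sW-\E W$ belongs to $\sL$. Its inner product with a unit vector $S\in\sL$ is
\[
\E[WS^{z_s}]=\E[(W-\pi(g_{s,\theta})W)S^{z_s}]+\E[WS^{g_{s,-\theta}z_s}] .
\]
We average this over $\theta\in[0,\ell]$. Since $A\ge0$, we have $|\E[S^zS^{z'}]|\le\varphi_0(d_h(z,z'))$. The inequality follows with
\[
\mathfrak e(s,\ell)^2=\frac1{\ell^2}\int_0^\ell\int_0^\ell\varphi_0\big(d_h(z_s,g_{s,\theta-\theta'}z_s)\big)\,d\theta\,d\theta' ,
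\]
which has the stated limit. The last claim follows from the strong continuity of $\pi$ for $W\in\sK$, and then by approximation.
\end{proof}

\subsection{The spectral representation}

Put $y_r(\lambda)=\beta_r(\lambda)/\sinh^\rho r$. The equation for $\varphi_\lambda$ gives $\beta''=2\rho\coth(r)\beta'-(\rho^2+\lambda^2)\beta$, where primes denote derivatives in $r$. Hence
\begin{equation}\label{eq:ode}
y''=(U-\lambda^2)y,\qquad U(r)=\frac{\rho(\rho+1)}{\sinh^2r}.
\end{equation}
We define
\[
\fn(\lambda)=\Big(\int_1^2y_r(\lambda)^2\,dr\Big)^{1/2},\qquad q_r(\lambda)=\frac{y_r(\lambda)}{\fn(\lambda)} .
\]
The function $\fn$ is continuous, positive and bounded.

\begin{lemma}\label{lem:ode}
For $r\ge1$ and $\lambda\ge0$ we have $|q_r(\lambda)|\lesssim1+\min\{r,1/\lambda\}$. There are a continuous function $\alpha(\lambda)\asymp1+1/\lambda$ and phases $\vartheta(\lambda)$ such that, for each $\lambda>0$,
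\[
q_r(\lambda)-\alpha(\lambda)\sin(\lambda r+\vartheta(\lambda))\to0\qquad\text{as }r\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\fm(\lambda)=|y_1|+|y_1'|/(1+\lambda)$, which is positive. By \eqref{eq:ode},
\[
y_r=y_1\cos\lambda(r-1)+y_1'\,\frac{\sin\lambda(r-1)}\lambda+\int_1^r\frac{\sin\lambda(r-a)}\lambda\,U(a)y_a\,da .
\]
Since $\int_1^\infty aU(a)\,da<\infty$, Gronwall's lemma gives $|y_r|\lesssim\fm(\lambda)(1+\min\{r,1/\lambda\})$. For large $\lambda$ the integral term is $O(\fm/\lambda)$, so that $\fn\asymp\fm$. For bounded $\lambda$ the same holds by continuity. This proves the first claim.

The derivative of $e^{-i\lambda r}(y_r'+i\lambda y_r)$ is $e^{-i\lambda r}U(r)y_r$. Hence this expression converges to a limit $c(\lambda)$, which is continuous on $[0,\infty)$ and satisfies $|c(\lambda)|\asymp\lambda\fm(\lambda)$ for large $\lambda$. For $\lambda>0$ we have $c(\lambda)\ne0$, because the logarithmic derivative of $y'^2+\lambda^2y^2$ is bounded in modulus by $U/\lambda$. For $\lambda=0$ the function $y$ is positive, convex and vanishes at $0$, so $c(0)>0$. The second claim follows with $\alpha=|c|/(\lambda\fn)$.
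\end{proof}

\begin{lemma}\label{lem:rep}
Let $k$ be arbitrary and let $M$ be an invariant functional. There is $f\in\sL$ such that
\[
Y_r:=\frac{F_r}{\sinh^\rho r}=q_r(A)f\qquad\text{for all }r\ge1 .
\]
If $M$ is non-deterministic, then $f\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ball} and Fubini's theorem, $\beta_r(A)F_a$ is the integral of $x\mapsto\vol(B_r\cap B(x,a))$ with respect to $M-\E M$. This is symmetric in $r$ and $a$, so $y_r(A)Y_a=y_a(A)Y_r$ for all $r,a>0$. For $r,a\ge1$ the operators $q_r(A)$ and $q_a(A)$ are bounded and $\fn(A)$ is injective, so also $q_r(A)Y_a=q_a(A)Y_r$. Since $\int_1^2q_a^2\,da=1$, the vector $f=\int_1^2q_a(A)Y_a\,da$ has the required property.

If $f=0$, then $\fn(A)^2Y_r=\int_1^2y_a(A)y_r(A)Y_a\,da=0$ for all $r>0$. So $M-\E M$ vanishes almost surely on each ball. Averaging a continuous test function over small balls shows that $M=\E M$ almost surely.
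\end{proof}

In the rest of this section and in Section \ref{sec:II} we assume that $2k\le d+1$. For $f\in\sL$ we put
\[
\sigma(f)^2=\tfrac12\|\alpha(A)f\|^2\in[0,\infty] .
\]
This is well defined, because $0$ is not an eigenvalue of $A$.

\subsection{The wave front}

\begin{proposition}\label{prop:front}
Let $f\in\sL$ with $\sigma(f)<\infty$, and let $\Psi_r$ be the profile of $Y_r=q_r(A)f$. There is $\Phi\in L^2(\R;\sK)$ such that
\begin{equation}\label{eq:front}
\int\varpi(s)\,\|\Psi_r(s)-\Phi(s-r)\|^2\,ds\to0\qquad\text{as }r\to\infty .
\end{equation}
Moreover, $\lim_{r\to\infty}\|Y_r\|^2=\varpi_\infty\|\Phi\|^2=\sigma(f)^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: Local functionals.} Let $\zeta(\lambda)=\beta_1(0)-\beta_1(\lambda)$. Then $0<\zeta(\lambda)\lesssim\min\{1,\lambda\}$ for $\lambda>0$. Let $S_0\in\sL$ be bounded and $(p,R-1)$-local, and put
\[
S=\zeta(A)S_0=\beta_1(0)S_0-\int_{B_1}S_0^z\,dz .
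\]
We first prove \eqref{eq:front} for $f=\fn(A)S$, in which case $Y_r=\sinh^{-\rho}(r)\int_{B_r}S^z\,dz$. Let $v_0$ and $v$ be the integrands of $S_0$ and $S$. The functions $v[z]$ are uniformly bounded and $(z,R)$-local, and they vanish if $d_h(z,E_0)>R$. For $s>0$ we have
\begin{equation}\label{eq:localprofile}
\Psi_r(s)=\Big(\frac{\cosh s}{\sinh r}\Big)^{\rho}\int_{D(r,s)}v[z]\,dz,\qquad D(r,s)=\{z\in B(z_s,r):d_h(z,E_0)\le R\}.
\end{equation}
We claim that for some $c>0$
\begin{equation}\label{eq:dom}
\|\Psi_r(s)\|\lesssim e^{-c(r-s)}\,\1\{s\le r+R\}.
\end{equation}

The set $D(r,s)$ is empty for $s>r+R$, so let $s\le r+R$. Describe a point $z$ by its projection $x$ onto $E_0$, its distance $\varsigma$ from $E_0$ and its normal direction $n$. The volume element is $\cosh^k\varsigma\,\sinh^{d-k-1}\varsigma\,dx\,d\varsigma\,dn$. If $n_0$ is the direction of $(z_s)$, then
\[
\cosh d_h(z_s,z)=\cosh s\,\cosh\varsigma\,\cosh d_h(p,x)-\sinh s\,\sinh\varsigma\,\langle n,n_0\rangle .
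\]
For fixed $\varsigma\le R$ and $n$, the section of $D(r,s)$ therefore consists of the $x\in E_0$ with
\begin{equation}\label{eq:section}
\cosh d_h(p,x)\le\frac{\cosh r}{\cosh s\,\cosh\varsigma}+\tanh s\,\tanh\varsigma\,\langle n,n_0\rangle .
\end{equation}
Consequently $D(r,s)\subset B_{r-s+C}$ and $\vol D(r,s)\lesssim(1+|r-s|)e^{\max\{k-1,0\}(r-s)}$. The prefactor in \eqref{eq:localprofile} is $O(e^{-\rho(r-s)})$. This proves \eqref{eq:dom} if $2k\le d$.

Now let $2k=d+1$, so that $k\ge2$ and $k-1=d-k=\rho$. We fix a mark $m$ and estimate the mean and the variance of the integral in \eqref{eq:localprofile}, uniformly in $m$. The $k$-volume of the section \eqref{eq:section} is
\[
\frac{\omega_k}{k-1}\Big(\frac{\cosh r}{\cosh s\,\cosh\varsigma}\Big)^{\rho}+O(e^{(\rho-1)(r-s)}),
\]
and the mean of $v[z](m,\cdot)$ depends on $z$ only through $\varsigma$. By \eqref{eq:mu}, the leading term contributes to the mean of the integral a multiple of
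\[
\Gamma(v):=\int\E[v(E,m,\cdot)]\cosh^{-\rho}(d_h(p,E))\,\mu_k(dE).
\]
Applying an isometry that exchanges $p$ and $z$, we see that
\[
\Gamma(v_0^z)=\int\E[v_0(E,m,\cdot)]\cosh^{-\rho}(d_h(z,E))\,\mu_k(dE).
\]
As a function of $z$ this is radial and is annihilated by $\Delta+\rho^2$. So it equals $\varphi_0(d_h(p,z))\Gamma(v_0)$, and the definition of $S$ yields $\Gamma(v)=0$. Hence the mean of the integral is $O(e^{(\rho-1)(r-s)})$.

The part of $D(r,s)$ within distance $a$ of any of its points has volume $O(e^{\rho a})$. By Lemma \ref{lem:cov}, the variance of the integral is thus at most
\[
C\int_{D(r,s)}\int_{D(r,s)}e^{-\rho\,d_h(z,z')}\,dz\,dz'\lesssim(1+|r-s|)^2e^{\rho(r-s)} .
\]
Together these two estimates give \eqref{eq:dom} in the remaining case.

For fixed $a\in\R$ the sets $D(r,r+a)$ increase with $r$ and stay bounded, and the prefactor in \eqref{eq:localprofile} tends to $e^{\rho a}$ for $s=r+a$. So $\Psi_r(r+a)$ converges in $\sK$ to a limit $\Phi(a)$. Now \eqref{eq:front} follows from \eqref{eq:dom} by dominated convergence.

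\emph{Step 2: Approximation.} The operator $(\alpha\fn\zeta)(A)$ is bounded, self-adjoint and injective, so it has dense range. The variables $S_0$ of Step 1 are dense in $\sL$. Hence, if $\sigma(f)<\infty$, there are vectors $f_j$ of the form treated in Step 1 with $\|\alpha(A)(f-f_j)\|\to0$. Since $|q_r|\lesssim\alpha$, we obtain $\sup_{r\ge1}\|q_r(A)(f-f_j)\|\to0$. By \eqref{eq:iso}, the limits $\Phi_j$ belonging to $f_j$ form a Cauchy sequence in $L^2(\R;\sK)$, and their limit $\Phi$ satisfies \eqref{eq:front}.

It follows that $\|Y_r\|^2\to\varpi_\infty\|\Phi\|^2$. On the other hand, by Lemma \ref{lem:ode} and dominated convergence, the Ces\`aro means of $r\mapsto\|Y_r\|^2$ converge to $\sigma(f)^2$.
\end{proof}

\subsection{Variances: Proof of Theorem \ref{thm:var}}

Let $f\ne0$ be as in Lemma \ref{lem:rep}, so that $\sigma(f)>0$. If $\sigma(f)<\infty$, then $\|Y_r\|\to\sigma(f)$ by Proposition \ref{prop:front}. Otherwise we apply the proposition to $\1\{\lambda>\eps\}(A)f$ and let $\eps\to0$, which gives $\|Y_r\|\to\infty$. Since $\vol(B_r)\sim\omega_d\sinh^{2\rho}(r)/(2\rho)$, the limit in Theorem \ref{thm:var} exists and equals $2\rho\,\sigma(f)^2/\omega_d$. Finally, $q_r(\lambda)/r$ is bounded and tends to zero for each $\lambda>0$, so $\|Y_r\|=o(r)$. \hfill$\Box$

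\section{Proofs II -- The central limit theorem}\label{sec:II}

\subsection{Finite asymptotic variance: Proof of Theorem \ref{thm:clt}, first part}

Let $f$ and $Y_r$ be as in Lemma \ref{lem:rep}, assume that $\sigma(f)<\infty$, and let $u_r$ be the integrand of $Y_r$. By \eqref{eq:polar} and \eqref{eq:front},
\[
\Lambda(u_r^2)=\int\varpi(r+a)\,\cS_{r+a}(\Phi(a)^2)\,da+o(1)\qquad\text{in }L^1 .
\]
By Lemma \ref{lem:erg} and dominated convergence this tends to $\varpi_\infty\|\Phi\|^2=\sigma(f)^2$. Moreover, \eqref{eq:front} shows that for each $\eps>0$
\[
\E\Lambda(u_r^2\1\{|u_r|>\eps\})=\int\varpi(s)\,\E\big[\Psi_r(s)^2\1\{|\Psi_r(s)|>\eps\cosh^\rho s\}\big]\,ds\to0 .
\]
Hence $Y_r\to\sigma(f)N$ in distribution by Lemma \ref{lem:mclt}. As $Y_r$ is bounded in $L^2$, the convergence holds in the Wasserstein distance, and $\E|Y_r|\to\sqrt{2/\pi}\,\sigma(f)$. This proves Theorem \ref{thm:clt} if $\sigma_M<\infty$. \hfill$\Box$

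\subsection{Normal approximation at the bottom of the spectrum}

If $\sigma(f)=\infty$, rare large jumps may dominate the variance. We therefore truncate the quadratic variation, using the functions
\[
\chi(x)=\begin{cases}x^2&:|x|\le1,\\ (4|x|^{3/2}-1)/3&:|x|>1,\end{cases}\qquad\qquad\psi(x)=\tfrac12x\chi'(x)=\min\{x^2,|x|^{3/2}\}.
\]
We put $\psi'(\pm1)=\pm2$. Then $\psi\le\chi\le\frac43\psi$, both $\chi'^2$ and $\psi'^2$ are at most $4\chi$, and $\chi(x)/x^2$ is non-increasing in $|x|$. Furthermore,
\begin{equation}\label{eq:psi}
x\psi'(x)\ge\psi(x),\qquad2\psi(x)-x\psi'(x)=\tfrac12|x|^{3/2}\1\{|x|>1\}.
\end{equation}

The next lemma is the key step. It involves no bound on the variance of $F$.

\begin{lemma}\label{lem:key}
Let $F=I(u)\in\sL$ be band-limited with $\cE(F)\le\delta^2\le1$. Put
\[
V=\Lambda(\chi(u)),\qquad R=\Lambda(|u|^{3/2}\1\{|u|>1\}),\qquad S=(1+V)^{3/8},
\]
and suppose that $\PP(V\le L)\ge1/3$. Then, with a constant $C_L$ depending only on $d$ and $L$,
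\[
\|S\|\le C_L,\qquad\Var S+\E\big[R(1+V)^{-1/4}\big]\le C_L\,\delta .
\]
\end{lemma}

\begin{proof}
Let $w=\nabla u+\rho u\xi$ and $W=\Lambda(|w|^2)^{1/2}$, so that $\|W\|\le\delta$ by Lemma \ref{lem:hardy}. Consider the random vector $J=\Lambda(\psi(u)\xi)$, which satisfies $|J|\le V$. Inserting $\nabla u=-\rho u\xi+w$, we obtain
\begin{equation}\label{eq:gradV}
\nabla V=-2\rho J+\mathbf e,\qquad\mathbf e=\Lambda(\chi'(u)w),\qquad|\mathbf e|\le2V^{1/2}W .
\end{equation}
In the same way, \eqref{eq:xi} gives
\[
\dv J=\rho\,\Lambda\big(2\psi(u)-u\psi'(u)\big)+\Lambda\Big(\frac{\rho u\psi'(u)-(k-1)\psi(u)}{\cosh^2s}\Big)+\Lambda(\psi'(u)\,w\cdot\xi).
\]
The middle term is non-negative, by \eqref{eq:psi} and since $k-1\le\rho$. Therefore
\begin{equation}\label{eq:divJ}
\dv J\ge\frac\rho2R-2V^{1/2}W .
\end{equation}

We now integrate by parts against $(1+V)^{-1/4}$. This is allowed, since $V$, $J$ and their first derivatives are integrable and $|J|\le V$. Using \eqref{eq:gradV},
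\begin{align*}
\E\big[(1+V)^{-1/4}\dv J\big]&=\frac14\E\big[(1+V)^{-5/4}\,\nabla V\cdot J\big]=\frac1{8\rho}\E\big[(1+V)^{-5/4}\,\nabla V\cdot(\mathbf e-\nabla V)\big]\\
&\le\frac1{16\rho}\E\big[(1+V)^{-5/4}(|\mathbf e|^2-|\nabla V|^2)\big].
\end{align*}
Together with \eqref{eq:divJ} and $(1+V)^{1/4}\le S$ this yields
\[
\frac\rho2\E\big[R(1+V)^{-1/4}\big]+\frac1{16\rho}\E\big[(1+V)^{-5/4}|\nabla V|^2\big]\le2\|S\|\delta+\frac{\delta^2}{4\rho}.
\]
Since $|\nabla S|^2=\frac9{64}(1+V)^{-5/4}|\nabla V|^2$, it follows from \eqref{eq:poincare} that
\[
\Var S+\E\big[R(1+V)^{-1/4}\big]\le C(\|S\|+1)\,\delta .
\]
By Chebyshev's inequality and the assumption, $\E S\le(1+L)^{3/8}+\sqrt{3\Var S}$. Hence $\|S\|\le(1+L)^{3/8}+C\sqrt{\|S\|+1}$. This bounds $\|S\|$ and completes the proof.
\end{proof}

\begin{proposition}\label{prop:edge}
Let $F_n=I(u_n)\in\sL$ be band-limited with $\sup_n\cE(F_n)<\infty$, and suppose that $\Lambda(\chi(u_n))\to\infty$ in probability. Then there are numbers $c_n\to\infty$ such that $F_n/c_n\to N$ in the Wasserstein distance.
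\end{proposition}

\begin{proof}
The variable $V_n(c)=\Lambda(\chi(u_n/c))$ is continuous and non-increasing in $c$ and tends to zero as $c\to\infty$. For $\eps\in(0,1]$ it satisfies $V_n(\eps c)\le\eps^{-2}V_n(c)$. In particular, $V_n(c)\to\infty$ in probability for each fixed $c$. So for large $n$ we can choose $c_n$ with
\begin{equation}\label{eq:norming}
\E\,\frac{V_n(c_n)}{1+V_n(c_n)}=\frac12,
\end{equation}
and $c_n\to\infty$. Write $v_n=u_n/c_n$ and $V_n=V_n(c_n)$. By \eqref{eq:norming}, $\PP(V_n\le3)\ge1/3$.

For fixed $\eps\in(0,1]$ we apply Lemma \ref{lem:key} to $F_n/(\eps c_n)$, with $L=3/\eps^2$ and $\delta=\delta_n\to0$. For $\eps=1$ we find that $\sup_n\E V_n^{3/4}<\infty$ and that $\Var(1+V_n)^{3/8}\to0$. In view of \eqref{eq:norming}, $V_n\to1$ in probability. For general $\eps$ the sequence $V_n(\eps c_n)$ is tight, so the lemma gives
\[
\Lambda(|v_n|^{3/2}\1\{|v_n|>\eps\})\to0\qquad\text{in probability}.
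\]
Since $\chi(x)\le\frac43|x|^{3/2}$, it follows that $\Lambda(v_n^2\1\{|v_n|\le\eps\})\to1$ in probability. By Lemma \ref{lem:mclt}, $I(v_n)\to N$ in distribution.

It remains to prove uniform integrability. Let $x\ge1$ and stop $v_n$ when, as time increases, $\Lambda(\chi(v_n))$ reaches $x^{3/2}$. The stopped integrand $v$ satisfies $\Lambda(\chi(v))=\min\{V_n,x^{3/2}\}$. The It\^o isometry and the Burkholder--Davis--Gundy inequality, combined with the subadditivity of $a\mapsto a^{3/4}$, give
\[
\E\,I(v\1\{|v|\le1\})^2+\E\,|I(v\1\{|v|>1\})|^{3/2}\le C\,\E\Lambda(\chi(v))\le Cx^{3/8}\,\E V_n^{3/4}.
\]
Hence $\PP(|I(v_n)|>2x)\le\PP(V_n>x^{3/2})+Cx^{-9/8}\le Cx^{-9/8}$, uniformly in $n$.
\end{proof}

\subsection{Infinite asymptotic variance: Proof of Theorem \ref{thm:clt}, second part}

Now let $\sigma(f)=\infty$ and put $Y_r^\flat=q_r(A)\1\{\lambda\le1\}(A)f$. This variable is band-limited. By Lemma \ref{lem:ode},
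\begin{equation}\label{eq:flat}
\sup_{r\ge1}\|Y_r-Y_r^\flat\|<\infty,\qquad\sup_{r\ge1}\cE(Y_r^\flat)<\infty .
\end{equation}
To apply Proposition \ref{prop:edge}, we have to show that the divergence of the variance is not caused by rare events alone.

\begin{lemma}\label{lem:div}
The integrand $u_r$ of $Y_r^\flat$ satisfies $\Lambda(\chi(u_r))\to\infty$ in probability, as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\Psi_r$ be the profile of $Y_r^\flat$. For $\eps\in(0,1)$ write $\Psi_r=\Psi_r^\eps+\Xi_r^\eps$, according to the spectral ranges $\eps<\lambda\le1$ and $\lambda\le\eps$. Proposition \ref{prop:front} applies to the first part and yields a limit $\Phi^\eps$, with $\|\Phi^\eps\|\to\infty$ as $\eps\to0$. The second part is the profile of a band-limited variable on which $\cE$ is at most $\delta_\eps^2$, where $\delta_\eps=C\|\1\{\lambda\le\eps\}(A)f\|$ does not depend on $r$ and tends to zero as $\eps\to0$.

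For $b,L>0$ let $T_b(x)=\min\{|x|,b\}$, write $\|\cdot\|_L$ for the norm of $L^2([-L,L];\sK)$, and put
\[
V_r=\int_{-L}^L\cS_{r+a}\big(T_b(\Psi_r(r+a))^2\big)\,da .
\]
Since $\chi(x)\ge\min\{x^2,1\}$, formula \eqref{eq:polar} shows that $\Lambda(\chi(u_r))\ge\varpi_\infty V_r/2$ for large $r$. It thus suffices to prove that $V_r-\E V_r\to0$ in $L^2$ for all $b$ and $L$, and that $\liminf_r\E V_r$ is arbitrarily large for suitable $b$ and $L$.

\emph{Concentration.} Fix $\theta$. We apply \eqref{eq:front} and the strong continuity of $\pi$ to $\Psi_r^\eps$, and Lemma \ref{lem:slow} to $\Xi_r^\eps$. This gives
\[
\limsup_{r\to\infty}\big\|a\mapsto\pi(g_{r+a,\theta})\Psi_r(r+a)-\Psi_r(r+a)\big\|_L\le C|\theta|\,\delta_\eps .
\]
As $\eps$ is arbitrary, the limit is zero. The function $T_b^2$ is bounded and Lipschitz. Hence Lemma \ref{lem:erg} and dominated convergence in $\theta$ yield $\limsup_r\|V_r-\E V_r\|\le2Lb^2\lim_s\mathfrak e(s,\ell)$ for every $\ell$. Now let $\ell\to\infty$.

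\emph{The mean.} Given $n$, choose $\eps_0$ with $\|\Phi^{\eps_0}\|>n$, and then $\ell>0$ such that
\begin{equation}\label{eq:shift}
\|\Phi^{\eps}(\cdot+\ell)-\Phi^{\eps}\|>n
\end{equation}
holds for $\eps=\eps_0$. This is possible, because the left side tends to $\sqrt2\,\|\Phi^{\eps_0}\|$ as $\ell\to\infty$. By \eqref{eq:iso} and \eqref{eq:front},
\[
\varpi_\infty\|\Phi^\eps(\cdot+\ell)-\Phi^\eps\|^2=\lim_{r\to\infty}\big\|(q_{r-\ell}-q_r)(A)\,\1\{\eps<\lambda\le1\}(A)f\big\|^2 .
\]
The right side can only grow when $\eps$ decreases, so \eqref{eq:shift} holds for all $\eps\le\eps_0$. Fix such an $\eps$ with $2\ell^2\delta_\eps^2\le\varpi_\infty$. Then choose $b$ and $L_0$ with $\|T_b(\Phi^\eps(\cdot+\ell)-\Phi^\eps)\|_{L_0}>n$, and put $L=L_0+\ell$. By Lemma \ref{lem:slow}, for large $r$,
\[
\|\Xi_r^\eps(r+\ell+\cdot)-\Xi_r^\eps(r+\cdot)\|_{L_0}^2\le2\ell^2\delta_\eps^2/\varpi_\infty\le1 .
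\]
Since $T_b$ is even, subadditive and $1$-Lipschitz, we conclude that
\[
2(\E V_r)^{1/2}\ge\big\|T_b\big(\Psi_r(r+\ell+\cdot)-\Psi_r(r+\cdot)\big)\big\|_{L_0}\ge n-1-o(1).\qedhere
\]
\end{proof}

Let $r_n\to\infty$. By \eqref{eq:flat}, Lemma \ref{lem:div} and Proposition \ref{prop:edge}, there are $c_n\to\infty$ such that $Y_{r_n}^\flat/c_n$, and hence also $Y_{r_n}/c_n$, converges to $N$ in the Wasserstein distance. In particular, $\sqrt{\pi/2}\,\E|Y_{r_n}|\sim c_n$. Therefore $F_{r_n}/b_{r_n}\to N$ in the Wasserstein distance and $b_{r_n}^2/\vol(B_{r_n})\to\infty$. In both parts of the proof, convergence in the Kolmogorov distance follows because the limit law is continuous. This completes the proof of Theorem \ref{thm:clt}. \hfill$\Box$

\subsection{The standard deviation is not always an admissible normalization}\label{sec:example}

Let $k=0$ and take marks $j\in\{0,1,2,\ldots\}$ with probabilities $Q_j$. For continuous radial functions $h_j$ of compact support, with $h_0=0$, let $M$ have the density
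\[
z\mapsto\int h_j(d_h(z,x))\,(\eta-\Lambda)(d(x,j)).
\]
The marks contribute independent summands $F_{r,j}$ to $F_r$, with variances $tQ_j\|h_j*\1_{B_r}\|^2$. Convolution with $\1_{B_r}$ has norm $\beta_r(0)\asymp re^{\rho r}$ on the radial functions in $L^2(\Hd)$. On the other hand, $\|h*\1_{B_r}\|=O(e^{\rho r})$ for each fixed $h$.

For $j\ge1$ choose successively a radius $r_j\ge2^j$, a function $h_j\neq0$ with $\|h_j*\1_{B_{r_j}}\|\ge\beta_{r_j}(0)\|h_j\|/2$, and $Q_j\in(0,2^{-j})$. Rescale $h_j$ so that $Q_j\|h_j\|^2=1/r_j$. Then $M$ is an invariant functional and $\Var F_{r_j,j}\asymp r_je^{2\rho r_j}$. If the radii grow fast enough, all other marks together contribute only $o(r_je^{2\rho r_j})$ to $\Var F_{r_j}$.

For given $r_j$ and a given shape of $h_j$, the probability that a point with mark $j$ contributes to $F_{r_j,j}$ is $O(Q_j)$, and the compensating term is $O(Q_j^{1/2})$. So $F_{r_j,j}\to0$ in probability if the $Q_j$ are small enough. It follows that $F_{r_j}/\sqrt{\Var F_{r_j}}\to0$ in probability.

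\section{Proofs III -- The non-central limit theorem}\label{sec:III}

We prove Theorem \ref{thm:nonclt}. Let $2k>d+1$ and put $\lambda_0=k-1-\rho>0$, so that $(k-1)(d-k)=\rho^2-\lambda_0^2$. With $a=k-1$, identity \eqref{eq:hardy} becomes
\[
\cE(F)+\lambda_0^2\|F\|^2=\|\nabla u+(k-1)u\xi\|^2 .
\]
Hence $A\ge-\lambda_0^2$, and the eigenspace $\mathscr N$ for the eigenvalue $-\lambda_0^2$ consists of those $F$ whose integrand satisfies $\nabla u+(k-1)u\xi=0$.

Each $Z_\gamma$ belongs to $\mathscr N$. Conversely, let $F\in\mathscr N$. As in the proof of Lemma \ref{lem:slow}, the function $z\mapsto\cosh^{k-1}(d_h(z,E_0))\,u[z]$ is smooth, and now its gradient vanishes. Its constant value $\gamma\in\sK$ is invariant under the translations along $E_0$. By Lemma \ref{lem:cov} these act on $\Omega$ in a mixing way, so $\gamma$ depends only on the mark. Thus $\mathscr N=\{Z_\gamma:\gamma\in L^2(\Q)\}$. Let $P$ be the orthogonal projection onto $\mathscr N$.

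The integral formula for the spherical functions shows that $y_r(i\lambda)$ is positive and increasing in $\lambda\in(0,\lambda_0]$, and that $e^{-\lambda r}y_r(i\lambda)$ has a finite positive limit as $r\to\infty$. Together with Lemma \ref{lem:ode}, it follows that the functions $e^{-\lambda_0r}q_r$, $r\ge1$, are uniformly bounded on the spectrum of $A$. They converge pointwise to a positive multiple of the indicator function of $i\lambda_0$. Now Lemma \ref{lem:rep} and dominated convergence show that $e^{-(k-1)r}F_r$ converges in $L^2$ to a positive multiple of $Pf$. Since $PF_1=\sinh^\rho(1)\,q_1(i\lambda_0)Pf$, we obtain
\[
e^{-(k-1)r}F_r\to c\,PF_1\qquad\text{in }L^2,
\]
with $c>0$ depending only on $d$ and $k$.

The integrand of $F_1$ has mean $\E[D_xM(B_1)]$ at $x\in\X$. Projecting it onto the functions $\gamma(m)\cosh^{1-k}s$ shows that $\gamma_M\in L^2(\Q)$ and that $PF_1$ is a fixed positive multiple of $Z_{\gamma_M}$. So the limit is $c'Z_{\gamma_M}$, where $c'$ does not depend on $M$.

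To determine $c'$, let $M$ be the sum of the measures $\cH^k|_E$ over the flats of $\eta$. Then $\gamma_M=1$, and the integrand of $F_r$ is $\cH^k(E\cap B_r)$. For $r\ge s$ the set $E\cap B_r$ is a $k$-dimensional ball whose radius has hyperbolic cosine $\cosh r/\cosh s$. Hence
\[
e^{-(k-1)r}\,\cH^k(E\cap B_r)\to\frac{\omega_k}{(k-1)2^{k-1}}\cosh^{1-k}s ,
\]
which identifies $c'$ and completes the proof. \hfill$\Box$

\end{document}
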